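\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\title[The containment problem for space monomial curves]{A short proof of the containment $P^{(3)} \subseteq P^2$ for space monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prime ideal $P$ of a space monomial curve $(t^a,t^b,t^c)$ is known to satisfy $P^{(3)} \subseteq P^2$. We give a short elementary proof, which is the same over every field. We exhibit an ideal $Q$, generated by powers of the three variables, such that $P^2 = P^{(2)} \cap Q$, and we show that $P^{(3)} \subseteq Q$ by differentiating twice. The argument uses no free resolutions and no generators of symbolic powers.
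\end{abstract}

\maketitle

\section{Introduction}

For a prime ideal $P$ in a noetherian ring $R$, the {\bf $n$-th symbolic power} of $P$ is
$$P^{(n)} = \{ h \in R \mid gh \in P^n \textrm{ for some } g \notin P \}.$$
The containment problem asks which symbolic powers lie inside a given ordinary power. If $R$ is regular and $P$ has height $2$, then $P^{(4)} \subseteq P^2$ by the theorems of Ein--Lazarsfeld--Smith, Hochster--Huneke and Ma--Schwede \cite{ELS,HH,MS}. Huneke asked whether one can do better.

\begin{question}[Huneke]
Does every prime $P$ of height $2$ in a regular local ring satisfy $P^{(3)} \subseteq P^2$?
\end{question}

Harbourne conjectured a generalization to other ideals and higher powers \cite{Primer}, which already fails for some radical ideals of height $2$ \cite{DST}. For space monomial curves, however, the answer is yes. The purpose of this note is to give a simple proof of that fact.

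\begin{theoremx}[see Theorem \ref{main}]\label{A}
Let $k$ be any field, let $R$ be $k[x,y,z]$ or $k\llbracket x,y,z \rrbracket$, and let $a,b,c$ be positive integers. The defining ideal $P \subseteq R$ of the curve $(t^a,t^b,t^c)$ satisfies $P^{(3)} \subseteq P^2$.
\end{theoremx}

Grifo proved this in characteristic other than $3$ \cite[Theorem 4.1]{Grifo}, building on a homological criterion of Seceleanu \cite{Seceleanu}. That proof resolves the powers of $P$ using the Rees algebra, lifts the inclusion $P^3 \subseteq P^2$ to the resolutions, and shows that the induced map on $\operatorname{Ext}^2_R(-,R)$ vanishes. The method also applies to other ideals of minors; see \cite{Grifo,GHM}. As Fukumuro and Irie point out in \cite[Section 2]{FI}, Nishida \cite{Nishida} had obtained the containment over an arbitrary field, so the case of characteristic $3$ is not new either. The proof in \cite{FI} starts from the explicit generators of $P^{(3)}$ found in \cite{GNS,KSZ}, whose form depends on the exponents in the equations of the curve and on the characteristic, and writes them as elements of $P^2$.

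Apart from the standard case of a complete intersection, the only result we will quote is Herzog's description of the equations of the curve \cite{Herzog}, which both of those proofs also use. Our approach is to reduce the problem to membership in a monomial ideal, which can be tested one coefficient at a time.

\begin{theoremx}[see Theorems \ref{square} and \ref{cube}]\label{B}
Suppose that $P$ is not a complete intersection. There is an explicit ideal $Q$, generated by a power of $x$, a power of $y$ and a power of $z$, such that
$$P^2 = P^{(2)} \cap Q \qquad \textrm{and} \qquad P^{(3)} \subseteq Q.$$
\end{theoremx}

The key observation concerns a monomial outside $Q$: the exponents of all the other monomials of the same weighted degree lie on two lines that miss its own exponent. The product of the equations of these lines gives a differential operator of order $2$ that isolates its coefficient.

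The device of showing that a coefficient vanishes by finding a derivative that kills all the other monomials is not ours. Gonz\'alez and Karu use it in \cite[Section 2]{GK} to produce Cox rings that are not finitely generated; see also \cite{FK} for a description of symbolic powers of toric ideals by linear conditions. The structure of $P^{(2)}/P^2$ is also well known \cite{Schenzel}, although we will not need it. What we contribute is the choice of $Q$ and the observation about two lines.

Section \ref{setup} fixes notation and proves two elementary lemmas. The theorems are proved in Section \ref{curves}.

\section{Binomials and derivations}\label{setup}

Let $k$, $R$, $a$, $b$, $c$ be as in Theorem \ref{A}, so that $P$ is the kernel of the map $\pi \colon R \to k\llbracket t \rrbracket$ given by $x \mapsto t^a$, $y \mapsto t^b$, $z \mapsto t^c$. For $e = (i,j,l) \in \ZZ^3$, put $\deg e = ai+bj+cl$. When $e \in \NN^3$, we write $X^e = x^iy^jz^l$, so that $\pi(X^e) = t^{\deg e}$.

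\begin{theorem}[Herzog \cite{Herzog}]
Either $P$ is a complete intersection, or there are positive integers $\alpha,\alpha',\beta,\beta',\gamma,\gamma'$ such that $P$ is generated by the $2 \times 2$ minors of
$$M = \begin{pmatrix} x^{\alpha} & y^{\beta} & z^{\gamma} \\ z^{\gamma'} & x^{\alpha'} & y^{\beta'} \end{pmatrix}.$$
\end{theorem}

Generators of $P$ in the polynomial ring also generate $P$ in the power series ring, because $k[t]$ is a finite $k[x,y,z]$-module and completion is exact on finite modules.

Until the proof of Theorem \ref{main}, we assume that $P$ is not a complete intersection. As in \cite{Grifo}, we may also assume that
$$\alpha \leqslant \alpha'.$$
Indeed, exchanging the two rows of $M$, its first two columns, and the names of $y$ and $z$ produces a matrix of the same shape with $\alpha$ and $\alpha'$ exchanged. The generators of $P$ are
$$f_1 = y^{\beta+\beta'} - x^{\alpha'}z^{\gamma}, \qquad f_2 = z^{\gamma+\gamma'} - x^{\alpha}y^{\beta'}, \qquad f_3 = x^{\alpha+\alpha'} - y^{\beta}z^{\gamma'},$$
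and the rows of $M$ give the relations
\begin{equation}\label{relations}
x^{\alpha}f_1 + y^{\beta}f_2 + z^{\gamma}f_3 = 0, \qquad z^{\gamma'}f_1 + x^{\alpha'}f_2 + y^{\beta'}f_3 = 0.
\end{equation}
The differences of the two exponents in $f_2$, $f_3$ and $f_1$ are, respectively,
$$v = (-\alpha,\, -\beta',\, \gamma+\gamma'), \qquad w = (\alpha+\alpha',\, -\beta,\, -\gamma'), \qquad \textrm{and} \qquad -v-w.$$

\begin{lemma}\label{basis}
The vectors $v,w$ form a basis of $\Lambda = \{u \in \ZZ^3 \mid \deg u = 0\}$, and there are linear maps $p,q \colon \ZZ^3 \to \ZZ$ with $p(v) = q(w) = 1$ and $p(w) = q(v) = 0$.
\end{lemma}

\begin{proof}
Clearly $v,w \in \Lambda$. Write $u \in \Lambda$ as $e-e'$ with $e,e' \in \NN^3$. The natural map from $k[x,y,z]$ to the group algebra of $\ZZ^3/(\ZZ v + \ZZ w)$ kills $f_1,f_2,f_3$. Hence it kills $X^e - X^{e'} \in P$, which means that $u \in \ZZ v + \ZZ w$. Since $\Lambda$ has rank $2$, the vectors $v,w$ form a basis. Finally, $\ZZ^3/\Lambda \cong \ZZ$, so this basis extends to a basis of $\ZZ^3$.
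\end{proof}

Write $p(i,j,l) = p_1i + p_2j + p_3l$, and consider the derivation
$$D_p = p_1 x \frac{\partial}{\partial x} + p_2 y \frac{\partial}{\partial y} + p_3 z \frac{\partial}{\partial z}$$
of $R$. It acts term by term, with $D_p(X^e) = p(e)X^e$. Define $D_q$ in the same way. If $X^e - X^{e'} \in P$, then $D_p(X^e - X^{e'}) \equiv p(e-e')X^e$ modulo $P$, and likewise for $D_q$. Thus, modulo $P$,
\begin{equation}\label{dual}
D_p f_2 \equiv z^{\gamma+\gamma'}, \qquad D_p f_3 \equiv 0, \qquad D_q f_2 \equiv 0, \qquad D_q f_3 \equiv x^{\alpha+\alpha'}.
\end{equation}

The next lemma is the familiar easy direction of the Zariski--Nagata theorem.

\begin{lemma}\label{derivation}
If $D$ is a derivation of $R$ and $n \geqslant 2$, then $D(P^{(n)}) \subseteq P^{(n-1)}$.
\end{lemma}

\begin{proof}
If $gh \in P^n$ with $g \notin P$, the Leibniz rule gives $g^2 D(h) = g D(gh) - gh D(g) \in P^{n-1}$.
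\end{proof}

\section{Space monomial curves}\label{curves}

\begin{theorem}\label{main}
Over any field, and for all $a,b,c$, we have $P^{(3)} \subseteq P^2$.
\end{theorem}

We will deduce this from two statements about the monomial ideal
$$Q = \left( x^{\alpha},\ y^{2(\beta+\beta')},\ z^{\gamma'} \right).$$

\begin{theorem}\label{square}
With the notation of Section \ref{setup}, $P^2 = P^{(2)} \cap Q$.
\end{theorem}

\begin{proof}
Let $L = (x^{\alpha}, z^{\gamma'})$. Then $f_2,f_3 \in L$, and $f_1 \equiv y^{\beta+\beta'}$ modulo $L$ because $\alpha \leqslant \alpha'$. Hence $Q = L + (f_1^2)$, and this ideal contains $P^2$.

Conversely, let $h \in P^{(2)} \cap Q$. After subtracting a multiple of $f_1^2$, we may assume that $h \in L$. Write $h = g_1f_1 + g_2f_2 + g_3f_3$. Then $g_1 y^{\beta+\beta'} \in L$, and so $g_1 \in L$. By \eqref{relations} we have $Lf_1 \subseteq (f_2,f_3)$, so after changing $g_2$ and $g_3$ we may assume that $h = g_2f_2 + g_3f_3$. Now Lemma \ref{derivation} and \eqref{dual} give, modulo $P$,
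$$0 \equiv D_p h \equiv g_2 z^{\gamma+\gamma'} \qquad \textrm{and} \qquad 0 \equiv D_q h \equiv g_3 x^{\alpha+\alpha'}.$$
The prime $P$ contains no monomials, so $g_2,g_3 \in P$ and $h \in P^2$.
\end{proof}

\begin{theorem}\label{cube}
With the notation of Section \ref{setup}, $P^{(3)} \subseteq Q$.
\end{theorem}

\begin{proof}
Let $h \in P^{(3)}$, and fix $e = (i,j,l) \in \NN^3$ with $X^e \notin Q$, that is,
$$i < \alpha, \qquad j < 2(\beta+\beta'), \qquad l < \gamma'.$$
It is enough to show that the coefficient of $X^e$ in $h$ is zero.

Let $e' \in \NN^3$ be any other exponent of the same degree as $e$. By Lemma \ref{basis}, we have $e' = e + rv + sw$ with $(r,s) \neq (0,0)$. We claim that $r = 1$ or $s = 1$. The first and third coordinates of $e'$ are nonnegative, so
$$s\alpha' \geqslant (r-s)\alpha - i \qquad \textrm{and} \qquad r\gamma \geqslant (s-r)\gamma' - l.$$
\begin{itemize}
\item If $r > s$, then $s\alpha' \geqslant \alpha - i > 0$.
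\item If $s > r$, then $r\gamma \geqslant \gamma' - l > 0$.
\item If $r = s$, then $s\alpha' \geqslant -i > -\alpha \geqslant -\alpha'$, so $r = s \geqslant 0$.
\end{itemize}
Since $(r,s) \neq (0,0)$, in each case both $r$ and $s$ are positive. They cannot both be at least $2$, because the second coordinate of $e'$ is $j - r\beta' - s\beta \geqslant 0$. This proves the claim.

Now consider the operator
$$\Theta = \big( D_p - p(e) - 1 \big)\big( D_q - q(e) - 1 \big).$$
It multiplies $X^{e+rv+sw}$ by $(r-1)(s-1)$. So it fixes $X^e$ and, by the claim, kills every other monomial of the same degree. Therefore the coefficient of $X^e$ in $h$ equals the coefficient of $t^{\deg e}$ in $\pi(\Theta h)$. But two applications of Lemma \ref{derivation} show that $\Theta h \in P$, so $\pi(\Theta h) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $P$ is a complete intersection, then each $P^n/P^{n+1}$ is free over the domain $R/P$, so the powers of $P$ are primary and $P^{(3)} = P^3 \subseteq P^2$. Otherwise, Theorems \ref{cube} and \ref{square} give $P^{(3)} \subseteq P^{(2)} \cap Q = P^2$.
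\end{proof}

\begin{example}
For the curve $(t^5,t^{11},t^4)$, considered in \cite{FI}, we have
$$M = \begin{pmatrix} x & y & z^3 \\ z & x^2 & y \end{pmatrix} \qquad \textrm{and} \qquad Q = (x,y^4,z).$$
Take $X^e = y^3$. The other monomials of degree $33$ are $x^2yz^3$, $xz^7$ and $x^5z^2$, for which $(r,s)$ is $(1,1)$, $(2,1)$ and $(1,2)$. The polynomial
$$y^3 - 3x^2yz^3 + xz^7 + x^5z^2 = \frac{xf_2^2 - f_1f_3}{z}$$
lies in $P^{(2)}$. Its term $y^3$ keeps it out of $Q$, and thus out of $P^2$. Theorem \ref{cube} says that no element of $P^{(3)}$ has such a term.
\end{example}

\begin{remark}
The proof never divides by an integer, which is why the characteristic plays no role. It does depend on the equations being binomials. In particular, it does not replace the homological method for the more general ideals of minors treated in \cite{Grifo,GHM}, and it does not address the containments for higher powers studied in \cite{Grifo,FI}. For the stable version of Harbourne's conjecture proposed in \cite{Grifo}, see the recent preprint \cite{BHM}.
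\end{remark}

\end{document}
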